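\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\sEnd}{\mathcal End}

\begin{document}

\title{Direct images of general bundles under arbitrary covers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Beauville's conjecture on the stability of the direct image of a general vector bundle for every cover of degree $r\le e^{cg}$ of a complex curve of genus $g\ge2$, where $c>0$ is an absolute constant. For covers of any degree, we prove it for bundles whose rank is at least a constant multiple of $\log r$.
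\end{abstract}

\maketitle

\section{Introduction}

The direct image construction associates to a cover $f:X\to Y$ of degree $r$ between smooth projective curves, and to a line bundle $L$ on $X$, a vector bundle $f_*L$ of rank $r$ on $Y$ (see {\it Section \ref{background}} for notation). Using spectral curves, Beauville, Narasimhan and Ramanan \cite{BNR} showed that a general vector bundle arises in this way, and used this to study theta functions on the moduli space of bundles. For a given cover, however, the construction defines a rational map to the moduli space only if $f_*L$ is semistable for general $L$.
\smallbreak

In \cite{B00} (see also \cite[Conjecture 6.5]{B06}) Beauville conjectured that for \emph{every} cover the direct image of a general vector bundle is stable if $Y$ has genus $g\ge2$, and semistable if $g=1$. He proved this for \'etale covers, for covers of degree $r<(1+\sqrt3)g-1$, and for line bundles with $|\chi(L)|<g+g^2/r$.
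\smallbreak

In this paper we replace Beauville's linear bound on $r$ by an exponential one. As in his result, nothing is assumed about the two curves, the ramification, the monodromy or the degree of the bundle.
\smallbreak

A different line of attack is by degeneration. In this way Coskun, Larson and Vogt \cite{CLV} proved the conjecture for a general cover in each component of the Hurwitz space. Their method does not apply to a prescribed cover, and the recent survey \cite{survey} records the original conjecture as open. Here the cover stays fixed and only the line bundle moves.

\subsubsection*{Summary of the results and of the method}
Our main result, proved in {\it Section \ref{final}}, gives stability with a margin proportional to the genus.
\smallbreak

\noindent{\bf Theorem A.} {\it There is an absolute constant $c>0$ with the following property. Let $f:X\to Y$ be a morphism of degree $r$ between smooth connected complex projective curves, where $Y$ has genus $g\ge2$ and $r\le e^{cg}$. If $L$ is a general line bundle of any degree on $X$, then every subbundle $0\ne F\subsetneq f_*L$ satisfies
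\[\deg F<\mu(f_*L)\,\rk F-cg.\]
In particular $f_*L$ is stable.}
\smallbreak

The margin has the optimal order, since every bundle of slope $\mu$ on $Y$ has a line subbundle of degree greater than $\mu-g$ \cite{MS}. By taking fibre products with \'etale covers, as in \cite{B00}, we obtain a statement in all ranks.
\smallbreak

\noindent{\bf Theorem B.} {\it Let $f:X\to Y$ be a cover of any degree $r$, with $g\ge2$. If $r\le e^{c(k(g-1)+1)}$, then $f_*V$ is stable for a general stable bundle $V$ of rank $k$ and any degree on $X$.}
\smallbreak

Thus the conjecture holds in every rank when $r\le e^{cg}$, and for every cover of a curve of genus $g\ge2$ in all ranks $k\ge c^{-1}\log r$. We do not prove the whole conjecture: bundles of smaller rank on covers of larger degree are not reached, and the case $g=1$ is not treated. The constant $c$ is effective but very small, so Theorem A improves on Beauville's range only for large $g$.
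\smallbreak

The proof rests on the fact, established in {\it Section \ref{background}}, that a subsheaf of $f_*L$ which depends on few moduli must have small slope. Starting from a subbundle of large slope, we look for one with few moduli. To this end we reduce a subbundle $P$ and a quotient $R$ against each other by taking kernels and cokernels, in a Euclidean algorithm reminiscent of that of King and Schofield \cite{KS}. The maps come from the Hecke modifications $f_*L(-D)\subset f_*L$, studied in {\it Section \ref{hecke}}. There are two ways in which the algorithm could stop. In {\it Section \ref{blockedsec}} we show that if all these maps vanish, then $P$ and $R$ can be reduced further by other means. In {\it Section \ref{unblockedsec}} we show that if one of them is nearly an isomorphism, then either they can again be reduced, or they carry a pencil of maps which bounds their moduli.

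\section{Direct images and generic line bundles}\label{background}

From now on $f:X\to Y$ is a morphism of degree $r\ge2$ between smooth connected complex projective curves, $Y$ has genus $g\ge2$, and $h=g-1$.

\subsection{General features}

Subbundles are saturated and quotient bundles are locally free. The largest and smallest Harder--Narasimhan slopes are denoted by $\mu_{\max}$ and $\mu_{\min}$. We use freely that semistability is preserved by tensor products and by finite pull-backs.

For a line bundle $L$ and a divisor $D$ on $X$ we write $E_L=f_*L$ and $L+D=L(D)$. Since $\chi(E_L)=\chi(L)$, adding a point to $L$ raises $\mu(E_L)$ by $1/r$. By relative duality
\[E_L^*\cong E_{L^\vee},\qquad L^\vee=K_X\otimes f^*K_Y^{-1}\otimes L^{-1}.\]
All the bundles $E_{L+D}$ have the same generic fibre, and a subspace of this fibre determines a subbundle and a quotient bundle of each of them. If $D$ is effective, then in passing from $E_L$ to $E_{L+D}$ the degree of either one increases by an amount between $0$ and $\deg D$. We say that some subsheaves \emph{span} a bundle if they generate its generic fibre.

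Fix a countable algebraically closed field $k_0\subset\C$ over which $f$ is defined. If $k\supset k_0$ is a countable subfield of $\C$, a complex point of an irreducible $k_0$-variety is \emph{generic over $k$} if it lies in no proper subvariety defined over $k$. The group $\Aut(\C/k)$ permutes these points transitively. The word \emph{generic} alone means generic over $k_0$. Generic over a line bundle $M$ means generic over its residue field $k_0(M)$, and generic over other data means generic over a field of definition of the data. An effective divisor is generic if the tuple of its points is. If $M$ is generic and $D$ is generic over $M$, then $M\pm D$ is generic and $D$ is generic over $M\pm D$.

The group $\Aut(\C/k_0)$ acts on sheaves and their morphisms, preserving ranks, degrees and semistability. We call this action \emph{conjugation}.

\subsection{First order deformations}

If $y=f(x)$ is not a branch point, the fibre of $E_L$ at $y$ is the direct sum of the lines $L_{x'}$ with $f(x')=y$. Let $\epsilon_x$ be the projector onto $L_x$.

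\begin{lemma}\label{position}
Let $P\ne0$ be a subbundle and $R\ne0$ a quotient bundle of $E_L$. For all but finitely many $x$, the map $P_y\to R_y$ induced by $\epsilon_x$ is nonzero. For such $x$ one has $P\not\subset E_{L-x}$, and the kernel of $E_L\to R$ is saturated in $E_{L+x}$.
\end{lemma}

\begin{proof}
By adjunction the inclusions $P\subset E_L$ and $R^*\subset E_{L^\vee}$ give nonzero maps $f^*P\to L$ and $f^*R^*\to L^\vee$. Away from their zeros and the fibres over branch points, both $P_y\to L_x$ and $L_x\to R_y$ are nonzero. These two conditions are the last two assertions.
\end{proof}

The next lemma uses the standard obstruction to deforming a subbundle. Landesman and Litt \cite{LL} use this obstruction similarly for isomonodromic deformations.

\begin{lemma}\label{sigma}
Let $L$ be generic, $F\subset E_L$ any subbundle, and $R=E_L/F$. Suppose that $y=f(x)$ is not a branch point, and let $w$ be a local coordinate at $y$. Then there is $\sigma_x\in H^0(\sHom(F,R)(y))$ whose polar part is the map induced by $\epsilon_x/w$.
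\end{lemma}

\begin{proof}
In the relative Quot scheme over $\Pic(X)$, let $Z$ be the smallest closed subvariety defined over $k_0$ which contains $(L,F)$. It dominates a component of $\Pic(X)$ and has $(L,F)$ as a generic point, so $Z\to\Pic(X)$ is a submersion there. Hence $F$ extends along every first order deformation of $L$, which means that
\[H^1(X,\calO_X)=H^1(Y,f_*\calO_X)\to H^1(\sEnd\, E_L)\to H^1(\sHom(F,R))\]
is zero. The class of the principal part $1/w$ at $x$ is sent to the class of the principal part induced by $\epsilon_x/w$. The latter is therefore the polar part of a global section.
\end{proof}

\subsection{Subsheaves with few moduli}

In rank at most two the following lemma is due to Raynaud \cite{Ray}. For related bounds which are linear in the rank, see \cite{linear}.

\begin{lemma}\label{raynaud}
Let $W$ be a semistable bundle of rank $a$ on $X$ with $H^0(W\otimes M)\ne0$ for all $M\in\Pic^d(X)$. Then $\chi(W\otimes M)/a\ge(3-a)/2$.
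\end{lemma}

\begin{proof}
By semistability it suffices to prove the inequality for a subbundle of least rank with the same nonvanishing property. So we drop semistability and assume instead that no proper subbundle of $W$ has this property.

For general $M$ of degree $d+j$, let $W_M\subset W$ be the subbundle spanned by the images of all maps $M^{-1}\to W$, and let $\rho_j$ be its rank. Then $\rho_0\ge1$ and $W_{M-x}\subset W_M$. Suppose that $\rho_j=\rho_{j-1}$ for some $j\ge1$. Then $W_{M-x}=W_{M-x'}$ for general $M,x,x'$. Since the classes $x-x'$ generate $\Pic^0(X)$, the rational map $M'\mapsto W_{M'}$ on $\Pic^{d+j-1}(X)$ has a constant value $W'$. This subbundle contains $W_{M_0}$ for general $M_0$ of degree $d$, so $W'=W$. We conclude that $\rho_j\ge\min(a,j+1)$.

From degree $d+j-1$ to degree $d+j$ the general value of $h^0(W\otimes M)$ increases by $\rho_j$, so that of $h^1$ decreases by $a-\rho_j$. As $h^1$ is eventually zero, in degree $d$ it is at most $\sum_{j\ge1}(a-\rho_j)\le(a-1)(a-2)/2$. Thus $\chi\ge1-(a-1)(a-2)/2=a(3-a)/2$.
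\end{proof}

\begin{proposition}\label{moduli}
Let $L$ be generic and let $P\subset E_L$ be a subsheaf of rank $a\ge1$. Suppose that $P$ belongs to a finite diagram of vector bundles and maps on $Y$ whose space of first order deformations has dimension $\omega$. Then
\[r\big(\mu(E_L)-\mu(P)\big)\ge rh-\omega-\frac{a-3}{2}.\]
\end{proposition}

\begin{proof}
Let $d=\deg L$. Spread out $L$, the diagram and the injection $P\to E_L$ to a family over a smooth irreducible $k_0$-variety $S$, so that the given data are the fibre at a generic point $s$. The map $S\to\Pic^d(X)$ is a submersion at $s$. The analytic germ $(S,s)$ also maps to the base of the semiuniversal deformation of the diagram, which has dimension at most $\omega$. The fibre through $s$ has codimension at most $\omega$, and along it the bundle $P$ is constant.

Let $P_1$ be the maximal destabilizing subbundle of $P$, let $a_1$ be its rank, and put $W=f^*P_1^*$. It follows that the closed set of $M\in\Pic^d(X)$ with $H^0(W\otimes M)=\Hom(P_1,E_M)\ne0$ has a component $B$ of codimension at most $\omega$. Since $X$ generates its Jacobian, adding $X$ to a proper irreducible subvariety raises the dimension. Hence every line bundle of degree $d+\omega$ is the sum of a point of $B$ and an effective divisor. Lemma \ref{raynaud} gives $\chi(W\otimes L)/a_1+\omega\ge(3-a_1)/2$. Finally
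\[\chi(W\otimes L)=\chi(P_1^*\otimes E_L)=a_1r\big(\mu(E_L)-\mu(P_1)-h\big),\]
while $\mu(P_1)\ge\mu(P)$ and $a_1\le a$.
\end{proof}

\begin{corollary}\label{small}
Let $L$ be generic. A subsheaf of $E_L$ of positive rank at most $\sqrt r/2$ has slope at most $\mu(E_L)-h/2$. A quotient of positive rank at most $\sqrt r/2$ has slope at least $\mu(E_L)+h/2$.
\end{corollary}

\begin{proof}
It suffices to treat a stable subsheaf, of rank $a$ say. Then $\omega=a^2h+1$, and $\omega+(a-3)/2\le2a^2h\le rh/2$. The second statement is dual to the first.
\end{proof}

\section{Hecke modifications and their induced filtrations}\label{hecke}

In this section $L_0$ is generic of degree $d_0$, and $P\ne0$ is a semistable subbundle of $E_{L_0}$.

\begin{definition}
If $M$ is generic of degree $d_0$, a \emph{copy} of $P$ in $E_M$ is a subbundle $\alpha(P)\otimes\eta$, where $\alpha\in\Aut(\C/k_0)$ and $\eta\in\Pic^0(Y)(k_0)$ satisfy $\alpha(L_0)\otimes f^*\eta\cong M$. If $M$ is generic of degree $d_0+j$, a copy of $P$ in $E_M$ is a copy in $E_{M-D}\subset E_M$, for an effective divisor $D$ of degree $j$ which is generic over $M$. We denote by $S_j(M)$ the subbundle of $E_M$ spanned by all the copies, and put $S_{-1}=0$.
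\end{definition}

Each copy is semistable of slope $\mu(P)$, so any bundle spanned by images of copies has $\mu_{\min}\ge\mu(P)$. The formation of $S_j(M)$ commutes with conjugation and with twisting by $\Pic^0(Y)(k_0)$. In particular its rank and degree do not depend on $M$, and no point generic over $M$ is among the exceptions of Lemma \ref{position} for $S_j(M)$ or $E_M/S_j(M)$. We put
\[t_j=\rk S_j-\rk S_{j-1}.\]

\subsection{The ranks}

\begin{lemma}\label{span}
Let $k\supset k_0(M)$ be countable and let $0\le i\le j$. Then $S_j(M)$ is spanned by the $S_{j-i}(M-D)$, where $D$ runs over the effective divisors of degree $i$ which are generic over $k$.
\end{lemma}

\begin{proof}
Let $i=j$. Finitely many divisors generic over $M$ suffice to span $S_j(M)$. An automorphism over $k_0(M)$ preserves $S_j(M)$, and can be chosen to make all of them generic over $k$. For $i<j$, apply this case to $M$ over $k$, and to each $M-D$ over $k(D)$.
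\end{proof}

For $j\ge1$ we consider the following condition, in which $(x,x')$ is generic over $M$:
\begin{equation}\tag{$*_j$}
S_j(M)\ \text{is spanned by}\ S_{j-1}(M-x)\ \text{and}\ S_{j-1}(M-x').
\end{equation}
Part (2) below is an analogue of a case of Green's hyperplane restriction theorem \cite{Green}.

\begin{lemma}\label{ranks}
\begin{enumerate}
\item There is a least $j_*$ with $\rk S_{j_*}=r$, and $t_j\ge1$ for $0\le j\le j_*$.
\item If $(*_j)$ fails, then $t_j\ge j+1$.
\item If $(*_j)$ holds, then $(*_{j+1})$ holds and $t_j\le t_{j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $t_j=0$ and $\rk S_{j-1}<r$. By Lemma \ref{position} the subsheaf $S_{j-1}(M-x)$ is saturated in $E_M$, so it equals $S_j(M)$. Then $S_j(M)\subset E_{M-x}$, contrary to the same lemma.

(2) We work in the generic fibre. Let $(x_0,\dots,x_{j+1})$ be generic over $M$, and put
\[U_i=S_{j-1}(M-x_0)+S_{j-i}(M-x_1-\dots-x_i),\qquad 0\le i\le j+1.\]
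This chain decreases from $S_j(M)$ to $S_{j-1}(M-x_0)$. If $t_j\le j$, then $U_i=U_{i+1}$ for some $i\le j$, whence
\[S_{j-i}(M-x_1-\dots-x_i)\subset S_{j-1}(M-x_0)+S_{j-1}(M-x_{i+1}).\]
By conjugation this holds for every $(x_1,\dots,x_i)$ generic over $(M,x_0,x_{i+1})$. Lemma \ref{span} then gives $(*_j)$.

(3) Apply $(*_j)$ to $M-x''$ and sum over the points $x''$ generic over $(M,x,x')$ to get $(*_{j+1})$. The inequality holds because both subsheaves in $(*_j)$ contain $S_{j-2}(M-x-x')$.
\end{proof}

One small increment allows us to refine all the later steps of the filtration.

\begin{lemma}\label{refine}
Let $L$ be generic of degree $d_0+J$ with $J\ge1$, and let $D$ be effective of degree $j\ge1$ and generic over $L$. There is a chain of subbundles of $E_{L+D}$, each spanned by copies of $P$, which goes from the saturation of $S_J(L)$ to $S_{J+j}(L+D)$ and whose ranks increase by at most $r/J$ at each step.
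\end{lemma}

\begin{proof}
Choose $1\le i\le J$ with $t_i\le r/J$. Write $D=x_1+\dots+x_j$, and continue with points $x_{j+1},x_{j+2},\dots$, each generic over $L$ and its predecessors. Put $M=L+D$, $s=J+j-i\ge j$, and
\[T_l=S_i(M-x_l-\dots-x_{l+s-1}),\qquad l\ge1.\]
Then $T_1\subset S_J(L)$. Both $T_l$ and $T_{l+1}$ contain $S_{i-1}(M-x_l-\dots-x_{l+s})$ with corank $t_i$. So the rank of $S_J(L)+T_1+\dots+T_l$ increases by at most $t_i$ with each $l$. Once it has stabilized, the span contains $S_i(M-D')$ for a divisor $D'$ generic over this span. By conjugation and Lemma \ref{span}, the span is then $S_{J+j}(M)$.
\end{proof}

\subsection{The degrees}

Lemma \ref{ranks} allows a long period of linear growth. Since $Y$ has positive genus, this is ruled out by the degrees.

\begin{proposition}\label{growth}
Let $\ell\ge0$ satisfy $\mu(P)\ge\mu(E_{L_0})-\ell$. Then $j_*\le C\sqrt{(1+\ell)\,r\log r}$, where $C$ is an absolute constant.
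\end{proposition}

\begin{proof}
Put $p=\mu(P)$ and fix a generic point $x_0$. For $M$ generic over $x_0$ and $0\le j\le j_*$, let
\[N_j(M)=S_j(M)/S_{j-1}(M-x_0).\]
By Lemma \ref{position} this is a vector bundle of rank $t_j$. It has $\mu_{\min}\ge p$, so the numbers $e_j=\deg N_j-t_jp$ are nonnegative. Their sum telescopes:
\begin{equation}\label{total}
\sum_je_j=j_*+r\big(\mu(E_{L_0})-p\big)\le r(1+\ell).
\end{equation}
Let $j_0$ be the first index for which $(*_j)$ holds. By Lemma \ref{ranks} we have $j_0\le\sqrt{2r}$, and for $j\ge j_0$ the natural map $N_{j-1}(M-x)\to N_j(M)$ is generically surjective. We claim that
\begin{equation}\label{rise}
\mu_{\min}(N_{i+l})\ge p+\frac{l}{t_i}-1\qquad\text{for } j_0\le i\le i+l\le j_*.
\end{equation}

We may assume that $s=l/t_i-1$ is positive. Let $\bar N_j$ be the quotient of $N_j$ by the part of its Harder--Narasimhan filtration with slopes greater than $p+s$. Put $n_j=\rk\bar N_j$ and $\psi_j=n_j(p+s)-\deg\bar N_j$, so that $0\le\psi_j\le st_j$. For $j>i$ we have an induced map
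\begin{equation}\label{low}
\bar N_{j-1}(M-x)\to\bar N_j(M).
\end{equation}
It is generically surjective, and its kernel has $\mu_{\max}\le p+s$. Therefore $n_j\le n_{j-1}$ and $\psi_j\le\psi_{j-1}$.

If $n_j=n_{j-1}>0$ then \eqref{low} is injective, and we show that it is not an isomorphism. The assignment $M'\mapsto\det\bar N_{j-1}(M')$ commutes with $\Aut(\C/k_0(x_0))$, so it is given by a rational map from a component of $\Pic(X)$ to $\Pic(Y)$. Such a map is a translate of a homomorphism $\beta:\Pic^0(X)\to\Pic^0(Y)$. Twisting by the dense subgroup $\Pic^0(Y)(k_0)$ shows that $\beta\circ f^*$ is multiplication by $n_j$, so $\beta\ne0$. Hence $\det\bar N_{j-1}(M-x)$ varies with $x$, while $\det\bar N_j(M)$ does not. So in this case $\psi_j\le\psi_{j-1}-1$.

Thus $n_j+\psi_j$ drops by at least one at each step for which $n_j>0$. Since $n_i+\psi_i\le(1+s)t_i=l$, we get $n_{i+l}=0$, which proves \eqref{rise}.

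As $t_j$ is nonincreasing from $j_0$ on, we have $t_j\le\sqrt r$ for $j\ge j_0+\sqrt r$. Divide the indices $j_0+\sqrt r\le j\le j_*$ into consecutive intervals, the one starting at $i$ consisting of those $j\ge i$ with $t_j>t_i/2$. There are at most $1+\log_2r$ intervals, and their initial values $t_i$ add up to at most $2\sqrt r$. For an interval with $w$ elements starting at $i$, \eqref{rise} gives
\[\sum_{l=0}^{w-1}e_{i+l}\ \ge\ \frac12\sum_{l=0}^{w-1}\max(l-t_i,0)\ \ge\ \frac14\max(w-t_i-1,0)^2.\]
The result follows from \eqref{total} and the Cauchy--Schwarz inequality.
\end{proof}

\section{The blocked pairs}\label{blockedsec}

In this section and the next we fix a real number $\delta\ge0$ and put
\[\Lambda=e^{5000}\big(160+\delta+32\log(64\sqrt r)\big).\]
We assume that $h\ge C_0\Lambda$, where $C_0$ is a sufficiently large absolute constant. The constants implied by $O(\cdot)$ are absolute and independent of $C_0$. Our goal is to derive a contradiction from the following hypothesis:
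\begin{equation}\label{hyp}
\text{for a generic $L$, some subbundle $0\ne F\subsetneq E_L$ has $\deg F\ge\mu(E_L)\rk F-\delta$.}
\end{equation}

\subsection{The pairs}

\begin{definition}
Let $L_0$ and $L=L_0+D$ be generic, where $D$ is effective of degree $J$. A \emph{pair} over $(L_0,L)$ consists of a semistable subbundle $P\ne0$ of $E_{L_0}$ and a semistable quotient bundle $R\ne0$ of $E_L$, such that the composite $P\to R$ is zero, together with real numbers
\[p\le\min\big(\mu(P),\mu(E_{L_0})\big),\qquad q\ge\max\big(\mu(R),\mu(E_L)\big).\]
We write $a=\rk P$, $b=\rk R$ and $\gamma=q-p\ge0$. We call $J$ the \emph{gap} and $ab\gamma$ the \emph{weight}. The pair is \emph{blocked} if every copy of $P$ in $E_L$ maps to zero in $R$.
\end{definition}

Note that $a+b\le r$. By Corollary \ref{small},
\begin{equation}\label{big}
\gamma<h/2\quad\Longrightarrow\quad a,b>\sqrt r/2.
\end{equation}
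The data $(R^*,P^*,-q,-p)$ form a \emph{dual pair} over $(L^\vee,L_0^\vee)$, with the same gap and weight. The transpose of a map from a copy of $P$ to $R$ becomes, after conjugation and twisting, a map from a copy of $R^*$ to $P^*$. So a pair is blocked if and only if its dual is.

\begin{remark}\label{shrink}
Let $P'\ne0$ be a subsheaf of $P$, or of a copy of $P$, of slope at least $p'$. Let $R'$ be a quotient sheaf of $R$ of positive rank and slope at most $q'$. Suppose that $p'\le p$ and $q'\ge q$. Transport $P'$ back to $P$, saturate it, and take its maximal destabilizing subbundle. Divide $R'$ by its torsion and take its last Harder--Narasimhan quotient. The result is a pair over $(L_0,L)$ with numbers $p',q'$ and ranks at most $\rk P'$ and $\rk R'$. We use this operation without further comment.
\end{remark}

\begin{lemma}\label{cut}
Let $D'$ be generic over $L$ of degree $j\ge0$. Let $S\subset E_{L+D'}$ be spanned by copies of $P$, and suppose that its image in the generic fibre of $R$ has codimension $\rho\ge1$. Then the corresponding quotient bundle of $E_{L+D'}$ of rank $\rho$ has slope at most $p+(b\gamma+j)/\rho$. So does the corresponding quotient bundle of $R$.
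\end{lemma}

\begin{proof}
The quotient of $E_{L+D'}$ with the same generic fibre as $R$ has degree at most $bq+j$. In it the saturated image of $S$ has degree at least $(b-\rho)p$. The difference is $\rho p+b\gamma+j$. Passing from $E_{L+D'}$ to $E_L$ does not increase degrees.
\end{proof}

\subsection{The reduction of a blocked pair}

\begin{proposition}\label{blocked}
Let $8\le\theta\le\Lambda$. Suppose that a blocked pair over $(L_0,L)$ satisfies
\[1\le J\le64\sqrt r,\qquad\gamma\cdot\max(a,b,r/J)\le\theta J.\]
Then there is a pair over $(L_0,L)$ with ranks $a',b'\le2r/J$, with $\gamma'\le64\theta$, and of weight at most $16\theta r$.
\end{proposition}

\begin{proof}
We first show that $J<4\sqrt r$. Suppose not. Since $\gamma\le\theta J^2/r=O(\Lambda)$, we have $b>\sqrt r/2$ by \eqref{big}. As the pair is blocked, $J<j_*$. Apply Lemma \ref{refine} with $j=j_*-J$. The codimension of the image of the chain in $R$ falls from $b$ to $0$ by steps of at most $\sqrt r/4$, so it takes a value $\rho$ with $\sqrt r/4<\rho\le\sqrt r/2$. Proposition \ref{growth} with $\ell=\gamma$ gives $j_*=O(\Lambda\sqrt r)$, because $\log r\le\Lambda$. By Lemma \ref{cut}, some $E_{L+D'}$ has a quotient of rank $\rho$ and slope at most
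\[p+\frac{\theta J+j_*}{\rho}\le\mu(E_{L+D'})+O(\Lambda).\]
This contradicts Corollary \ref{small}.

We now argue by descending induction on $J$. Put $v=r/J$, and let $D'$ be generic over the pair, of degree $7J$. Let $\rho_R$ be the codimension of the image of $S_{8J}(L+D')$ in the generic fibre of $R$, and let $\rho_P$ be the analogous number for the dual pair. The statement is self-dual, so we may assume that $\rho_R\ge\rho_P$. Put
\[\rho=\max(\rho_R,v),\qquad p'=q-\frac{2\theta J}{\rho},\qquad q'=p+\frac{2\theta J}{\rho}.\]
The hypothesis gives $\gamma\le\theta J/\rho$. Therefore
\begin{equation}\label{newnumbers}
p'\le p,\qquad q'\ge q+\frac{8J}{r},\qquad\gamma'=q'-p'\le\frac{4\theta J}{\rho}.
\end{equation}

The bundle $R$ has a nonzero quotient $R'$ of rank at most $2\rho$ and slope at most $q'$. Indeed, if $b\le2\rho$ we take $R$ itself. Otherwise the codimensions along the chain of Lemma \ref{refine} fall from $b$ to $\rho_R\le\rho$ by steps of at most $v\le\rho$. One of them lies in $[\rho,2\rho]$, and Lemma \ref{cut} applies with $b\gamma+7J\le2\theta J$. Dually, $P$ has a nonzero subbundle $P'$ of rank at most $2\rho$ and slope at least $p'$.

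If $\rho=v$, then $P'$ and $R'$ give the required pair: we have $\gamma'\le4\theta J^2/r\le64\theta$, and the weight is at most $4v^2\cdot4\theta J/v=16\theta r$.

If $\rho=\rho_R>v$, replace $R'$ by the quotient of $E_{L+D'}$ of rank $\rho$ which is obtained from $R$ by killing $S_{8J}(L+D')$. By Lemma \ref{cut} its slope is at most $q'$. By \eqref{newnumbers} we get a pair over $(L_0,L+D')$, with gap $8J\le32\sqrt r$. It is blocked, since every copy of a subsheaf of $P$ lies in a copy of $P$. It satisfies the hypothesis of the proposition, because $\gamma'\cdot2\rho\le\theta\cdot8J$ and $r/(8J)\le2\rho$. By induction there is a pair over $(L_0,L+D')$ with the required bounds. Replacing its quotient bundle by the image of $E_L$ gives a pair over $(L_0,L)$ with the same bounds.
\end{proof}

\subsection{A minimal pair}

Let $H_J=1+\frac12+\dots+\frac1J$, with $H_0=0$. To each pair we attach the number
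\begin{equation}\label{lambda}
\lambda=\exp\Big(5000\Big(1-\frac{a+b}{r}\Big)\Big)\big(128+\delta+32H_J\big),
\end{equation}
which increases when $a+b$ decreases or $J$ increases. Let $\calP$ be the class of pairs with
\[J\le64\sqrt r,\qquad\gamma<h/2,\qquad ab\gamma\le\lambda r.\]
It is closed under duality. For its members $128\le\lambda\le\Lambda$, and \eqref{big} gives $\gamma\le4\Lambda$.

Under \eqref{hyp} the class $\calP$ is not empty. Indeed, if $s=\rk F$, then $F$ and $E_L/F$ give a pair with $J=0$, $p=\mu(E_L)-\delta/s$ and $q=\mu(E_L)+\delta/(r-s)$. It has $\gamma\le2\delta$ and weight at most $\delta r$.

A member of $\calP$ is \emph{minimal} if $a+b$ is as small as possible and, subject to this, $J$ is as large as possible.

\begin{proposition}\label{minimal}
A minimal pair is not blocked.
\end{proposition}

\begin{proof}
By duality we may assume that $b\le a$. Suppose that $(J+1)b\le32r$. Then $J+1\le64\sqrt r$ by \eqref{big}. For a point $x$ generic over the pair, replace $L_0$ by $L_0-x$, $P$ by $P\cap E_{L_0-x}$, and $p$ by $p-1/a$. The gap increases by one, the ranks do not increase, and the weight increases by at most $b\le32r/(J+1)$. By \eqref{lambda} the new pair lies in $\calP$, which contradicts minimality.

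Hence $(J+1)b>32r$. It follows that $J\ge1$ and $Jb>16r$, so
\[\gamma\cdot\max(a,b,r/J)=a\gamma\le\frac{\lambda r}{b}\le\frac{\lambda}{16}J.\]
If the pair were blocked, Proposition \ref{blocked} with $\theta=\lambda/16$ would give a member of $\calP$ with both ranks at most $2r/J<b$.
\end{proof}

\section{The unblocked pairs}\label{unblockedsec}

In this section we fix a minimal pair. By Proposition \ref{minimal} there is a nonzero map $\varphi:\tilde P\to R$ from a copy of $P$ in $E_L$. We put
\[u=\max(a,b),\qquad n=\lfloor10\lambda\rfloor,\qquad z=u\gamma+n,\qquad\kappa=\frac{2z}{h}.\]
Since $\kappa/u\le28\Lambda/h$, we may assume that $\kappa\le10^{-5}u$ and $n\le h/40$.

\subsection{The maps}

\begin{lemma}\label{neariso}
The kernel and the cokernel of $\varphi$ have rank at most $\kappa$.
\end{lemma}

\begin{proof}
Suppose that the cokernel has rank $b'>\kappa$. Then $b'<b$, and by Lemma \ref{cut} there is a quotient of $R$ of rank $b'$ and slope at most $q'=p+b\gamma/b'$. With $P$ it gives a pair with $\gamma'=b\gamma/b'<h/2$ and of weight at most $ab\gamma$. This contradicts minimality. For the kernel we use the dual pair.
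\end{proof}

In particular $|a-b|\le\kappa$. As $a+b\le r$, it follows that
\begin{equation}\label{sizes}
u\le\frac{3r}{5},\qquad u^2\gamma\le2\lambda r,\qquad uz\le8\lambda r.
\end{equation}

Let $(x_1,\dots,x_n)$ be generic over the pair, and put $P^-=P\cap E_{L-x_1-\dots-x_n}$. This subsheaf has colength $n$ in the semistable bundle $P$, so
\begin{equation}\label{quot}
\text{every quotient sheaf of $P^-$ of rank $\rho$ has degree at least $\rho\,\mu(P)-n$.}
\end{equation}
Apply Lemma \ref{sigma} to the kernel of $E_L\to R$, which contains $P$. The maps $\sigma_{x_i}$ have nonzero polar parts on $P$, at distinct points, and they are regular on $P^-$. So they span a space $T\subset\Hom(P^-,R)$ of dimension $n$.

\begin{proposition}\label{rank}
Every nonzero $\tau\in T$ has rank at least $\min(a,b)-\kappa$.
\end{proposition}

\begin{proof}
Let $\rho\ge1$ be the rank of $\tau$, and suppose that $\min(a,b)-\rho>\kappa$. In each of two cases we construct a member of $\calP$ with smaller $a+b$.
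\smallbreak

\emph{Case 1: $\rho\ge u/1000$.} The degree $i$ of $\tau(P^-)$ satisfies $\rho p-n\le i\le\rho q$. The kernel and the cokernel of $\tau$ give a pair with
\[p'=p-\frac{i+n-\rho p}{a-\rho},\qquad q'=q+\frac{\rho q-i}{b-\rho}.\]
Hence
\[\gamma'\le\gamma+\frac{\rho\gamma+n}{\min(a,b)-\rho}=\frac{\min(a,b)\gamma+n}{\min(a,b)-\rho}<\frac{z}{\kappa}=\frac h2,\]
and the weight is at most $u(\min(a,b)\gamma+n)\le\lambda r+10\lambda u$. The sum of the ranks has dropped by at least $2\rho$, so \eqref{lambda} gives $\lambda'r\ge\lambda r+10^4\lambda\rho\ge\lambda r+10\lambda u$. The new pair lies in $\calP$.
\smallbreak

\emph{Case 2: $\rho<u/1000$.} Put $\rho_1=\max(\rho,20\kappa)\le u/1000$. We construct subsheaves $0=I_0\subset I_1\subset\cdots$ of $R$, stopping when the rank is at least $\rho_1$. Given $I_{l-1}$, conjugate $\tau$ by an automorphism which fixes the pair and makes $(x_1,\dots,x_n)$ generic over the pair and $I_{l-1}$. Let $I_l$ be the sum of $I_{l-1}$ and the image of this conjugate.

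By Lemma \ref{position}, the induced meromorphic map from $P$ to $R/I_{l-1}$ modulo torsion has a pole, so it is nonzero. Thus each step raises the rank by at least $1$ and at most $\rho$, and the first step raises it by $\rho$. We stop after $l\le20\kappa+1$ steps, with a subsheaf $I$ of rank $s\in[\rho_1,2\rho_1]$. By \eqref{quot} we have $\deg I\ge sp-ln$. Note that $ln\le n+40nz/h\le n+z$.

Let $P'=\varphi^{-1}(I)\subset\tilde P$. By Lemma \ref{neariso} its rank $a'$ differs from $s$ by at most $\kappa$, so $\rho_1/2\le a'\le3\rho_1$. We have $\tilde P/P'\cong(\varphi(\tilde P)+I)/I$, and $\varphi(\tilde P)+I$ is a subsheaf of $R$ of rank $a-a'+s\le u$. Therefore
\[\deg P'\ \ge\ ap-(a-a'+s)q+sp-ln\ \ge\ a'p-u\gamma-ln\ \ge\ a'p-2z.\]
So $P'$ has slope at least $p-4z/\rho_1$. The same construction for the dual pair, using the transposes of $\tau$ and $\varphi$, gives a quotient of $R$ of positive rank at most $3\rho_1$ and slope at most $q+4z/\rho_1$. The resulting pair has
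\[\gamma'=\gamma+\frac{8z}{\rho_1}\le\frac{9z}{\rho_1}\le\frac{9h}{40}.\]
By \eqref{sizes} its weight is at most $81\rho_1z\le81uz/1000\le\lambda r$. It lies in $\calP$.
\end{proof}

\subsection{The pencil}

Let $\rho$ now denote the rank of a general element of $T$, and put $m=\lfloor3r/(5u)\rfloor\ge1$. Let $\mathbb K$ be an algebraic closure of the function field of $Y$.

\begin{proposition}\label{pencil}
There are $\tau_1,\tau_2\in T$ such that, over $\mathbb K$, the general member of the pencil which they span has rank $\rho$, and every member has rank at least $\rho-m-\kappa$.
\end{proposition}

\begin{proof}
Consider the rank of $\tau(y)$ as a function on $Y\times\PP(T)$. Let $\Gamma$ be a prime divisor which dominates $Y$ and along which the rank is less than $\rho-m$. Write $\calO(\Gamma)=G\boxtimes\calO(t)$, where $t\ge1$ and $G$ has degree $\nu\ge0$.

For general $\tau$, the curve $Y\times\{\tau\}$ meets $\Gamma$ in $\nu$ distinct points. At each of them $\tau(P^-)$ has colength at least $m+1$ in its saturation. By \eqref{quot} the total colength is at most $\rho q-(\rho p-n)\le u\gamma+n$. Since $m+1\ge\max(2,3r/(5u))$, we deduce from \eqref{sizes} that
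\[\nu\le\frac{5u^2\gamma}{3r}+\frac n2\le\frac{10\lambda}{3}+\frac n2\le n-2.\]
In a basis of $H^0(G)$, the equation of $\Gamma$ consists of $h^0(G)\le\nu+1\le n-1$ forms of degree $t$ on $\PP(T)\cong\PP^{n-1}$. They have a common zero $\tau$, and then $Y\times\{\tau\}\subset\Gamma$. By Proposition \ref{rank} the general rank along $\Gamma$ is at least $\min(a,b)-\kappa\ge\rho-\kappa$.

Consequently the closed set $\Sigma$ on which the rank is less than $\rho-m-\kappa$ contains no divisor dominating $Y$. For general $y$ its fibre $\Sigma_y$ has codimension at least two in $\PP(T)$, so a general line misses it. By properness the line also misses the fibre of $\Sigma$ over the generic point of $Y$.
\end{proof}

We recall Kronecker's classification of pencils over an algebraically closed field (see \cite[Section 3.2]{Ringel}). A pencil $\mathbb K^a\rightrightarrows\mathbb K^b$ of general rank $\rho$ is a direct sum of indecomposable blocks. Exactly $(a-\rho)+(b-\rho)$ of them are \emph{singular}, with source and target dimensions differing by one. The others are Jordan blocks attached to points of $\PP^1$, and their number at a point is the drop of the rank there. For two blocks of which at least one is singular, either $\Hom$ or $\Ext^1$ vanishes.

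\begin{corollary}\label{endo}
The endomorphism algebra of the pencil $(\tau_1,\tau_2)$ over $\mathbb K$ has dimension $e\le7r/10$.
\end{corollary}

\begin{proof}
There are at most $m+\kappa$ Jordan blocks at each point, so the maps between Jordan blocks contribute at most $(m+\kappa)u$. There are at most $4\kappa$ singular blocks. For blocks with dimension vectors $(\xi_1,\xi_2)$ and $(\zeta_1,\zeta_2)$, the Euler form is
\[\dim\Hom-\dim\Ext^1=\xi_1(\zeta_1-\zeta_2)+\zeta_2(\xi_2-\xi_1).\]
The first term is at most $\xi_1$ and vanishes unless the second block is singular. The second term is at most $\zeta_2$ and vanishes unless the first block is singular. So the maps involving a singular block contribute at most $4\kappa(a+b)$. By \eqref{sizes},
\[e\le mu+9\kappa u\le\frac{3r}{5}+\frac{144\Lambda r}{h}\le\frac{7r}{10}.\qedhere\]
\end{proof}

\subsection{The count of moduli}

\begin{proposition}\label{contradiction}
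If $h\ge C_0\Lambda$, then \eqref{hyp} is false.
\end{proposition}

\begin{proof}
The first order deformations of the diagram $\tau_1,\tau_2:P^-\to R$ are given by the first hypercohomology group of the complex
\[\sEnd\,P^-\oplus\sEnd\,R\longrightarrow\sHom(P^-,R)^{\oplus2},\qquad(\xi,\zeta)\longmapsto(\zeta\tau_i-\tau_i\xi)_{i=1,2}\]
(see \cite{GK}). If $\mathcal K$ and $\mathcal C$ are its kernel and cokernel, this group has dimension $\omega=h^1(\mathcal K)+h^0(\mathcal C)$. We have $\rk\mathcal K=e$ and $\rk\mathcal C=e-(a-b)^2\le e$, and
\[\deg\mathcal C-\deg\mathcal K=2ab\big(\mu(R)-\mu(P^-)\big)\le2ab\gamma+2bn=O(\Lambda r).\]

Recall that a semistable bundle of nonnegative slope has $h^0\le\deg+\rk$. By \eqref{quot} the Harder--Narasimhan slopes of $P^-$ lie in $[\mu(P)-n,\mu(P)]$. Hence $\mu_{\max}(\mathcal K)\le n$, so $h^0(\mathcal K)\le e(n+1)$, and Riemann--Roch gives
\[h^1(\mathcal K)\le e(n+1)+eh-\deg\mathcal K.\]
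Since $\varphi\ne0$ we have $\mu(R)\ge\mu(P)$, so $\mu_{\min}(\sHom(P^-,R))\ge0$. Therefore $h^0(\mathcal C)\le\deg\mathcal C+e$. Adding the two bounds and using Corollary \ref{endo},
\[\omega\le\frac{7}{10}rh+O(\Lambda r).\]

On the other hand $\mu(E_L)-\mu(P^-)\le\gamma+n=O(\Lambda)$, so Proposition \ref{moduli} gives $\omega\ge rh-O(\Lambda r)$. Thus $h=O(\Lambda)$, which is false when $C_0$ is large.
\end{proof}

\section{The stability of direct images}\label{final}

\subsection{Line bundles}

\begin{proof}[Proof of Theorem A]
We may assume that $r\ge2$. Take $\delta=cg$. Since $\log2\le\log r\le cg$, we have $\Lambda=O(cg)$. As $h\ge g/2$, the condition $h\ge C_0\Lambda$ holds once the absolute constant $c$ is small enough. Proposition \ref{contradiction} then gives the required inequality for generic $L$ of any degree. The maximal degree of a subbundle of given rank is upper semicontinuous in families, so the inequality holds on a nonempty Zariski open set.
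\end{proof}

\subsection{Bundles of higher rank}

For line bundles the following is the \'etale case treated in \cite{B00}.

\begin{lemma}\label{etale}
Let $\pi:Y'\to Y$ be a connected \'etale cover of a curve of genus at least two, and let $W$ be a stable bundle on $Y'$. Then $\pi_*(W\otimes\eta)$ is stable for general $\eta\in\Pic^0(Y')$.
\end{lemma}

\begin{proof}
Let $Z\to Y$ be the Galois closure, and let $\pi_i:Z\to Y'$ be the distinct maps over $Y$. The pull-back of $\pi_*(W\otimes\eta)$ to $Z$ is $\bigoplus_i\pi_i^*(W\otimes\eta)$. The summands are polystable \cite{NS} and have the same slope, so $\pi_*(W\otimes\eta)$ is semistable.

No nontrivial translation of the Jacobian of $Y'$ preserves $Y'$, so the homomorphisms $\pi_i^*:\Pic^0(Y')\to\Pic^0(Z)$ are distinct. Comparing determinants, we see that for general $\eta$ no two summands have a stable factor in common. The pull-back of a subbundle of $\pi_*(W\otimes\eta)$ of the same slope is then a direct sum of subbundles of the summands. The one in $\pi_1^*(W\otimes\eta)$ descends to $W\otimes\eta$, so by stability it is zero or everything. Since the Galois group permutes the summands transitively, the same holds for the original subbundle.
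\end{proof}

\begin{proof}[Proof of Theorem B]
Factor $f$ as $X\to Y_1\to Y$, where the second map is \'etale and the first is surjective on fundamental groups. Let $Y'\to Y_1$ be a connected \'etale cover of degree $k$. The fibre product $X'=X\times_{Y_1}Y'$ is smooth and connected. The projection $f':X'\to Y'$ has degree at most $r$, and $Y'$ has genus at least $k(g-1)+1$. By Theorem A, the bundle $f'_*L'$ is stable for a general line bundle $L'$ of any given degree $d$.

The direct image $V$ of $L'$ on $X$ has rank $k$ and degree $d$, and $f_*V$ is the direct image of $f'_*L'$ under the \'etale map $Y'\to Y$. By Lemma \ref{etale} and the projection formula, each of $V$ and $f_*V$ is stable for some $L'$. Stability is an open condition, so both are stable for general $L'$. As the moduli space of stable bundles of rank $k$ and degree $d$ on $X$ is irreducible, the theorem follows.
\end{proof}

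\subsection{Comments on the remaining cases}

Every contradiction above comes from the term $rh$ in Proposition \ref{moduli}, which vanishes for $g=1$. The degree of the cover enters the size of $\Lambda$ in only two places: the logarithm in Proposition \ref{growth}, and the harmonic sum in \eqref{lambda}, which pays for widening the gap as the ranks decrease. Removing both would prove the conjecture for all covers of curves whose genus exceeds an absolute constant. We do not know how to do this.

\end{document}
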